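\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pol}[2]{{\mathcal P}(^{#1}#2)}
\newcommand{\Hh}{{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Polynomials complemented in spaces of Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a problem of H\'ajek and Russo: for which Banach spaces $X$ is the space of $k$-homogeneous polynomials, $k\geq 2$, complemented in $\Lip_0(B_X)$? The answer was known to be negative for spaces with non-trivial type. We solve the problem for Banach lattices: the polynomials are complemented if and only if $X$ is isomorphic to some $L_1(\mu)$. For an arbitrary $X$, complementation implies that $X$ has cotype $2$, that it satisfies Grothendieck's Theorem and that $X^*$ has the Dunford-Pettis property. This excludes $c_0$ and all infinite dimensional $C(K)$ spaces and reflexive spaces. We also characterize the $\mathcal L_1$ spaces by the growth of the projection constants on their Segre cones, and we show that for $\ell_2^n$ the best projection has norm of order $n^{(k-1)/2}$.
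\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

A theorem of J. Lindenstrauss \cite{Lind} states that the dual of a Banach space $X$ is complemented in the space of Lipschitz functions on $X$. It is one of the basic devices for turning Lipschitz mappings into linear ones. Homogeneous polynomials are Lipschitz on the unit ball, so one may hope for a similar device in higher degrees. P. H\'ajek and T. Russo \cite{HR} raised this problem:
\begin{quote}
For which Banach spaces $X$ is the space $\Pol{2}{X}$ of $2$-homogeneous polynomials complemented in $\Lip_0(B_X)$?
\end{quote}
They proved that it is not complemented when $X$ is infinite dimensional and has non-trivial type. On the other hand, it is complemented when $X=\ell_1$, because $\Pol{2}{\ell_1}$ is injective. The argument in \cite{HR} needs well complemented Euclidean subspaces. It leaves open the spaces that have none, beginning with $c_0$ and $C[0,1]$. We know of no later progress on these cases.

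In this paper we solve the problem, in every degree $k\geq2$, for all Banach lattices and hence for all spaces with an unconditional basis. Among them, the polynomials are complemented exactly for the spaces $L_1(\mu)$ (Theorem \ref{thm: lattices}). For a general Banach space we show that complementation forces cotype $2$ and Grothendieck's Theorem (Corollary \ref{coro: GT}), as well as the Dunford-Pettis property of the dual (Theorem \ref{thm: DP}). In particular, the answer is negative for every infinite dimensional reflexive space (Corollary \ref{coro: reflexive}). We do not obtain a classification of all Banach spaces. What remains is stated in Question \ref{question}.

Our results on multilinear forms use the setting of J.C. Angulo-L\'opez and M. Fern\'andez-Unzueta \cite{AF}, \cite{FU}. They read a multilinear mapping as a Lipschitz mapping on the Segre cone, called a $\Sigma$-operator, and they replace linear estimates by estimates on differences of its values. We estimate products of functions that are not linear. If the factors are small in the uniform norm, the Lipschitz constant of their product on the ball is much smaller than the product of their Lipschitz constants, and likewise on the cone (Lemma \ref{lem: Segre}). By trace duality, a projection onto the polynomials then produces projections onto $X^*$ that are almost continuous for the uniform norm (Theorem \ref{thm: product}). Such projections allow us to truncate functionals and to take their maxima, and the structure of $X$ follows from these two operations.

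On the Segre cones the same method gives complete answers to two related questions. The exponential growth rate of the projection constants onto the $k$-linear forms is exactly the projection constant of $X^*$ (Theorem \ref{thm: all degrees}). The bilinear forms on $X\times\ell_2$ are complemented if and only if $X$ is an $\mathcal L_1$ space (Corollary \ref{coro: Hilbert factor}). In Section \ref{sec: Hilbert} we also find the exact order of the projection constants for Euclidean spaces, which improves the estimate in \cite{HR}. Section \ref{sec: comparison} relates our arguments to earlier ones.

\section{Lipschitz functions on the Segre cone.}\label{sec: Segre}

All Banach spaces are real and non-zero. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. If $M$ is a subset of a Banach space with $0\in M$, then $\Lip_0(M)$ is the space of Lipschitz functions on $M$ that vanish at $0$, normed by the Lipschitz constant $\Lip(f)$. Lindenstrauss' Theorem provides a norm one projection
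$$\Lambda:\Lip_0(X)\longrightarrow X^*$$
(see \cite{Lind} or \cite[Chapter 7]{BL}). We let $\lambda(X^*)$ be the infimum of the norms of the projections from $\ell_\infty(B_X)$ onto $X^*$. Here and below, the infimum of the empty set is $\infty$. The constant $\lambda(X^*)$ is finite if and only if $X$ is an $\mathcal L_1$ space \cite{LR}, where finite dimensional spaces count as $\mathcal L_1$ spaces.

Let $\Pol{k}{X}$ be the space of continuous $k$-homogeneous polynomials on $X$, and let $\check p$ be the symmetric $k$-linear form of $p\in\Pol{k}{X}$. By restriction, $\Pol{k}{X}$ is a closed subspace of $\Lip_0(B_X)$. Differentiation and the polarization formula give
\begin{equation}\label{eq: polarization}
\|\check p\|\leq \frac{k^k}{k!}\,\|p\|\leq \frac{k^{k-1}}{k!}\Lip(p|_{B_X}),\qquad \Lip(p|_{B_X})=2\|\check p\|\quad\mbox{if } k=2.
\end{equation}
We let $\rho_k(X)$ be the infimum of the norms of the projections from $\Lip_0(B_X)$ onto $\Pol{k}{X}$.

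The Segre cone of $X_1,\ldots,X_k$ is the set
$$\Sigma=\Sigma_{X_1,\ldots,X_k}=\{x_1\otimes\cdots\otimes x_k;\; x_j\in X_j\},$$
with the metric of the projective tensor product. A bounded $k$-linear form defines a function on $\Sigma$, its $\Sigma$-operator, whose Lipschitz constant is the norm of the form \cite[Section 2]{AF}. The $\Sigma$-operators form a subspace $\mathcal L(\Sigma)$ of $\Lip_0(\Sigma)$. We let $\sigma(X_1,\ldots,X_k)$ be the infimum of the norms of the projections onto it.

Denote by $\Hh(X)$ the space of Lipschitz functions $a:X\to\R$ such that $a(tx)=ta(x)$ for all $t\in\R$ and $x\in X$. It contains $X^*$. For $a\in\Hh(X)$ and $0<\delta\leq1$ we put
$$\|a\|_\infty=\sup_{x\in B_X}|a(x)|,\qquad \|a\|_\delta=\|a\|_\infty+\delta\Lip(a).$$
Note that $\|a\|_\infty\leq\Lip(a)$. An odd Lipschitz function $g$ on $S_X$ extends to an element $\tilde g(x)=\|x\|\,g(x/\|x\|)$ of $\Hh(X)$, and
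\begin{equation}\label{eq: homogenization}
\|\tilde g\|_\infty=\sup_{S_X}|g|,\qquad \Lip(\tilde g)\leq \sup_{S_X}|g|+2\Lip(g).
\end{equation}

If $a_j\in\Hh(X_j)$, homogeneity shows that the formula
$$(a_1\otimes\cdots\otimes a_k)(x_1\otimes\cdots\otimes x_k)=a_1(x_1)\cdots a_k(x_k)$$
defines a function on $\Sigma$. The next lemma estimates its differences. The proof uses the fact, familiar from \cite{FU}, that nearby points of the cone have nearby factors.

\begin{lemma}\label{lem: Segre} If $a_j\in\Hh(X_j)$, $j=1,\ldots,k$, and $0<\delta\leq1$, then
$$\Lip(a_1\otimes\cdots\otimes a_k)\leq 10\sum_{j=1}^k\Lip(a_j)\prod_{i\neq j}\|a_i\|_\infty\leq\frac{10}{\delta}\prod_{j=1}^k\|a_j\|_\delta.$$
\end{lemma}

\begin{proof}
The second inequality follows by expanding the product. Let $f=a_1\otimes\cdots\otimes a_k$ and let $A$ be the sum in the middle term, so that $\prod_j\|a_j\|_\infty\leq A$. Take $p,q\in\Sigma$ and put $d=\|p-q\|$. By homogeneity we may assume that $\|q\|\leq\|p\|=1$. If $d\geq 1/2$, then $|f(p)-f(q)|\leq 2A\leq 4dA$.

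Suppose that $d<1/2$. Write $p=x_1\otimes\cdots\otimes x_k$ with $\|x_j\|=1$, and choose $\varphi_j\in S_{X_j^*}$ with $\varphi_j(x_j)=1$. The number $c=(\varphi_1\otimes\cdots\otimes\varphi_k)(q)$ lies in $[1-d,1]$. We can therefore write $q=c\,y_1\otimes\cdots\otimes y_k$ with $\varphi_j(y_j)=1$. Then $\|y_j\|\geq1$ and $\prod_j\|y_j\|\leq 2$. Applying the functionals $\varphi_i$, $i\neq j$, to $p-q$ gives $\|x_j-cy_j\|\leq d$. Hence $\|x_j-y_j\|\leq 2d/c\leq 4d$. Changing one factor at a time, we get
$$\Big|\prod_j a_j(x_j)-\prod_j a_j(y_j)\Big|\leq 8dA.$$
Finally, $|\prod_j a_j(y_j)-f(q)|=(1-c)\prod_j|a_j(y_j)|\leq 2dA$.
\end{proof}

\section{Projections onto $\Sigma$-operators and onto polynomials.}\label{sec: projections}

For $0<\delta\leq1$, let $\kappa_\delta(X)$ be the infimum of the constants $c$ for which there is a linear projection $P:\Hh(X)\to X^*$ with
$$\|Pa\|\leq c\,\|a\|_\delta\qquad\mbox{for every } a\in\Hh(X).$$
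Testing on $X^*$ gives the first of the following bounds, and $\Lambda$ gives the second:
\begin{equation}\label{eq: trivial}
\tfrac12\leq\kappa_\delta(X)\leq\delta^{-1}.
\end{equation}

We identify $X\otimes X^*$ with the finite rank operators on $X$, and regard it as a subspace of $X\otimes\Hh(X)$. For $u\in X\otimes X^*$ put
$$|u|_\delta=\inf\Big\{\sum_i\|x_i\|\,\|a_i\|_\delta;\; u=\sum_i x_i\otimes a_i,\; x_i\in X,\; a_i\in\Hh(X)\Big\},$$
where the sums are finite. Thus the operator $u$ is linear, but the functions that represent it need not be.

\begin{lemma}\label{lem: trace} We have $\kappa_\delta(X)=\sup\{|\tr u|;\; u\in X\otimes X^*,\; |u|_\delta\leq1\}$, and the infimum that defines $\kappa_\delta(X)$ is attained.
\end{lemma}

\begin{proof}
If $P$ is a projection onto $X^*$ and $u=\sum_i x_i\otimes a_i$, then also $u=\sum_i x_i\otimes Pa_i$. So $\tr u=\sum_i(Pa_i)(x_i)$, and the supremum is at most $\kappa_\delta(X)$.

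Conversely, $|\cdot|_\delta$ is the norm induced by $X\otimes_\pi(\Hh(X),\|\cdot\|_\delta)$. Extend the trace to this space by the Hahn-Banach Theorem. The extension is an operator $P:\Hh(X)\to X^*$ whose norm is the supremum in the statement. It satisfies $(P\varphi)(x)=\tr(x\otimes\varphi)=\varphi(x)$ for $\varphi\in X^*$.
\end{proof}

The trace is multiplicative, whereas Lemma \ref{lem: Segre} costs only one factor $\delta^{-1}$. This yields the inequalities on which the paper rests.

\begin{theorem}\label{thm: product} For all Banach spaces and every $0<\delta\leq1$,
\begin{enumerate}
\item[i)] $\kappa_\delta(X_1)\cdots\kappa_\delta(X_k)\leq 10\,\delta^{-1}\sigma(X_1,\ldots,X_k)$;
\item[ii)] $\kappa_\delta(X)^2\leq\delta^{-1}\big(1+\rho_2(X)\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$i)$ Let $Q$ be a bounded projection from $\Lip_0(\Sigma)$ onto $\mathcal L(\Sigma)$. The formula
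$$\Phi(x_1\otimes a_1,\ldots,x_k\otimes a_k)=Q(a_1\otimes\cdots\otimes a_k)(x_1\otimes\cdots\otimes x_k)$$
defines a $k$-linear form on the product of the spaces $X_j\otimes\Hh(X_j)$. Since $Q$ fixes the $\Sigma$-operators, $\Phi(u_1,\ldots,u_k)=\prod_j\tr u_j$ whenever $u_j\in X_j\otimes X_j^*$. By Lemma \ref{lem: Segre},
$$\prod_j|\tr u_j|\leq 10\,\delta^{-1}\|Q\|\prod_j|u_j|_\delta.$$
Now apply Lemma \ref{lem: trace}.

$ii)$ Let $Q$ be a bounded projection from $\Lip_0(B_X)$ onto $\Pol{2}{X}$. For $a,b\in\Hh(X)$, the pointwise product $ab$ has Lipschitz constant at most $\delta^{-1}\|a\|_\delta\|b\|_\delta$ on $B_X$. Define a bilinear form on $X\otimes\Hh(X)$ by
$$\Phi(x\otimes a,y\otimes b)=2\check p(x,y),\qquad\mbox{where } p=Q(ab).$$
If $a$ and $b$ are linear, this equals $a(x)b(y)+a(y)b(x)$. Hence, by (\ref{eq: polarization}), every $u\in X\otimes X^*$ satisfies
$$|(\tr u)^2+\tr(u^2)|=|\Phi(u,u)|\leq\delta^{-1}\|Q\|\,|u|_\delta^2.$$
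If $u=\sum_i x_i\otimes a_i$, then $\tr(u^2)=\sum_i(\Lambda a_i)(ux_i)$ and $\|u\|\leq\sum_i\|x_i\|\,\|a_i\|_\infty$. So $|\tr(u^2)|\leq\delta^{-1}|u|_\delta^2$, and Lemma \ref{lem: trace} completes the proof.
\end{proof}

\begin{definition}\label{def: root} We say that $X$ has the {\bf square root property} if
$$\liminf_{\delta\to0}\ \delta^{1/2}\kappa_\delta(X)<\infty.$$
\end{definition}

Put $\eta=\delta^{1/2}$. The definition means that there is $L\geq1$ such that, for arbitrarily small $\eta>0$, some projection $P:\Hh(X)\to X^*$ satisfies
\begin{equation}\label{eq: P}
\|Pa\|\leq L\big(\eta^{-1}\|a\|_\infty+\eta\Lip(a)\big)\qquad\mbox{for every } a\in\Hh(X).
\end{equation}

\begin{corollary}\label{coro: root} Let $k\geq2$.
\begin{enumerate}
\item[i)] If $\Pol{k}{X}$ is complemented in $\Lip_0(B_X)$, then $X$ has the square root property.
\item[ii)] If $\sigma(X_1,\ldots,X_k)<\infty$, then at most one of the spaces $X_j$ fails the square root property.
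\end{enumerate}
\end{corollary}

\begin{proof}
$i)$ By Theorem \ref{thm: product}, it suffices to show that $\rho_2(X)<\infty$. We lower the degree as in \cite{AS}. Fix $e\in X$ and $\varphi\in X^*$ with $\varphi(e)=1$. Each $p\in\Pol{k}{X}$ has an expansion
$$p(te+y)=\sum_{j=0}^k t^{k-j}p_j(y),\qquad t\in\R,\; y\in\ker\varphi,$$
where $p_j$ is $j$-homogeneous and depends linearly and continuously on $p$. Put $(Dp)(te+y)=\sum_{j=0}^2t^{2-j}p_j(y)$. Then $D(\varphi^{k-2}q)=q$ for $q\in\Pol{2}{X}$. If $Q$ is a bounded projection onto $\Pol{k}{X}$, then $f\mapsto DQ(\varphi^{k-2}f)$ is a bounded projection onto $\Pol{2}{X}$.

$ii)$ For $i\neq j$, Theorem \ref{thm: product} and (\ref{eq: trivial}) show that $\delta\,\kappa_\delta(X_i)\kappa_\delta(X_j)$ is bounded. So $\delta^{1/2}\kappa_\delta(X_i)$ and $\delta^{1/2}\kappa_\delta(X_j)$ cannot both tend to infinity.
\end{proof}

\subsection*{Examples of complemented spaces.} The positive results come from injectivity. The second assertion below is well known.

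\begin{proposition}\label{prop: L1} We have $\sigma(X_1,\ldots,X_k)\leq\lambda(X_1^*)\cdots\lambda(X_{k-1}^*)$. If $X$ is an $\mathcal L_1$ space, then $\Pol{k}{X}$ is complemented in $\Lip_0(B_X)$ for every $k$.
\end{proposition}

\begin{proof}
Let $f\in\Lip_0(\Sigma)$. For fixed $x_j\in B_{X_j}$, $j<k$, apply $\Lambda$ to the function $f(x_1\otimes\cdots\otimes x_{k-1}\otimes\,\cdot\,)$. We obtain a function on $B_{X_1}\times\cdots\times B_{X_k}$ that is bounded by $\Lip(f)$ and is linear in the last variable. For $j=1,\ldots,k-1$ in turn, apply a projection $P_j:\ell_\infty(B_{X_j})\to X_j^*$ in the $j$-th variable. Each step preserves the linearity already obtained in the other variables, and multiplies the bound by at most $\|P_j\|$. The result is a $k$-linear form that depends linearly on $f$. It coincides with $f$ when $f$ is a $\Sigma$-operator.

If $X$ is an $\mathcal L_1$ space, we can apply a projection from $\ell_\infty(B_X)$ onto $X^*$ in all $k$ variables and then symmetrize. This shows that the symmetric $k$-linear forms are complemented in $\ell_\infty(B_X\times\cdots\times B_X)$. So $\Pol{k}{X}$ is injective.
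\end{proof}

\subsection*{A characterization of $\mathcal L_1$ spaces.} Write $\sigma_k(X)=\sigma(X,\ldots,X)$, with $k$ factors. The estimate in Proposition \ref{prop: L1} has the correct growth rate for every Banach space.

\begin{theorem}\label{thm: all degrees} For every Banach space $X$,
$$\lim_{k\to\infty}\sigma_k(X)^{1/k}=\sup_{0<\delta\leq1}\kappa_\delta(X)=\lambda(X^*).$$
In particular, $X$ is an $\mathcal L_1$ space if and only if there is $C$ such that $\sigma_k(X)\leq C^k$ for all $k$.
\end{theorem}

\begin{proof}
Theorem \ref{thm: product} gives $\kappa_\delta(X)\leq(10\,\sigma_k(X)/\delta)^{1/k}$. Together with Proposition \ref{prop: L1}, this yields
$$\sup_\delta\kappa_\delta(X)\leq\liminf_k\sigma_k(X)^{1/k}\leq\limsup_k\sigma_k(X)^{1/k}\leq\lambda(X^*).$$
Suppose that $c=\sup_\delta\kappa_\delta(X)$ is finite. Take a pointwise weak$^*$ cluster point, as $\delta\to0$, of the corresponding projections. It is a projection $P:\Hh(X)\to X^*$ with $\|Pa\|\leq c\|a\|_\infty$.

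The uniform closure of the Lipschitz functions on $S_X$ is a space $C(K)$ that contains $X^*$ isometrically. Given a Lipschitz function on $S_X$, take its odd part, extend it as in (\ref{eq: homogenization}) and apply $P$. This defines a projection of norm at most $c$ from $C(K)$ onto $X^*$. Since $X^*$ is $1$-complemented in its bidual, the projection extends to $C(K)^{**}$ with the same norm. The space $C(K)^{**}$ is $1$-injective, so $\lambda(X^*)\leq c$.
\end{proof}

\section{Grothendieck's Theorem and Banach lattices.}\label{sec: GT}

Let $\Omega_n=\{-1,1\}^n$, and let $\E$ denote the average over $\varepsilon\in\Omega_n$. For $z=(z_1,\ldots,z_n)\in(X^*)^n$ we write
$$w(z)=\sup_{x\in B_X}\Big(\sum_i z_i(x)^2\Big)^{1/2}=\sup_{\|h\|_2\leq1}\Big\|\sum_ih_iz_i\Big\|.$$

\begin{theorem}\label{thm: Rad} If $X$ has the square root property, there is a constant $K$ such that, for all $n$, all $x_1,\ldots,x_n\in X$ and all $z\in(X^*)^n$,
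\begin{equation}\label{eq: Rad}
\sum_{i=1}^n z_i(x_i)\leq K\,w(z)\;\E\Big\|\sum_{i=1}^n\varepsilon_ix_i\Big\|.
\end{equation}
\end{theorem}

\begin{proof}
Call a function $F:\Omega_n\to X^*$ a \emph{lifting} of $z$ if $\E[\varepsilon_iF_\varepsilon]=z_i$ for every $i$. Let $K_n$ be the least constant such that every $z\in(X^*)^n$ has a lifting with $\max_\varepsilon\|F_\varepsilon\|\leq K_nw(z)$. It exists by weak$^*$ compactness. For a lifting $F$,
$$\sum_i z_i(x_i)=\E\Big[F_\varepsilon\Big(\sum_i\varepsilon_ix_i\Big)\Big],$$
so it suffices to prove that $\sup_nK_n<\infty$. Clearly $K_1\leq 1$. Adding $\varepsilon_{n+1}z_{n+1}$ to a lifting of $(z_1,\ldots,z_n)$ shows that $K_{n+1}\leq K_n+1$.

Choose $P$ as in (\ref{eq: P}), with $\eta<2^{-12}12^{-4}L^{-7}$, and put
$$M=(12L\eta)^{-4}\geq1,\qquad t=(32L/\eta)^2.$$
Suppose that $(K_n)$ is unbounded. Then there is $n$ with $M\leq K_n\leq2M$. Fix $z\in(X^*)^n$ with $w(z)\leq1$, and a lifting $F$ with $\max_\varepsilon\|F_\varepsilon\|\leq K_n$. We shall construct a better lifting.

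\smallskip
\emph{Step 1: removing the higher order terms.} For $|r|\leq1$, let $T_r$ be the operator on functions on $\Omega_n$ that multiplies the Walsh functions of degree $j$ by $r^j$. It is convolution with a probability measure. Let $2s=M^{-1/4}$ and
$$G=\frac1{12s}\big(8T_s-8T_{-s}-T_{2s}+T_{-2s}\big)F.$$
This multiplies the terms of even degree by $0$, and those of odd degree $j$ by
$$m_j=\frac{16s^j-2(2s)^j}{12s}.$$
We have $m_1=1$, $m_3=0$, and $|m_j|\leq(2s)^{j-1}/3\leq1/(3M)$ for $j\geq5$. So $G$ is a lifting of $z$, and
\begin{equation}\label{eq: G strong}
\max_\varepsilon\|G_\varepsilon\|\leq\frac{18}{12s}K_n=3M^{1/4}K_n.
\end{equation}
By Parseval's identity, for every $x\in X$,
\begin{equation}\label{eq: G weak}
\big(\E\,G_\varepsilon(x)^2\big)^{1/2}\leq\Big(w(z)+\frac{K_n}{3M}\Big)\|x\|\leq2\|x\|.
\end{equation}

\smallskip
\emph{Step 2: truncation.} Define
$$a_\varepsilon(x)=\max\big\{-t\|x\|,\min\{G_\varepsilon(x),t\|x\|\}\big\},\qquad b_\varepsilon=G_\varepsilon-a_\varepsilon.$$
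Both functions belong to $\Hh(X)$. Moreover, $\|a_\varepsilon\|_\infty\leq t$ and $\Lip(a_\varepsilon)\leq\|G_\varepsilon\|+t$. By (\ref{eq: P}), (\ref{eq: G strong}) and the choice of $M$,
\begin{equation}\label{eq: main part}
\|Pa_\varepsilon\|\leq\frac{2Lt}{\eta}+3L\eta M^{1/4}K_n=\frac{2Lt}{\eta}+\frac{K_n}4.
\end{equation}

\smallskip
\emph{Step 3: the remainder.} For $h\in\ell_2^n$ with $\|h\|_2\leq1$, consider the function
$$\beta_h=\E\Big[\Big(\sum_ih_i\varepsilon_i\Big)b_\varepsilon\Big]\in\Hh(X).$$
If $\|x\|=1$, then $b_\varepsilon(x)$ vanishes unless $|G_\varepsilon(x)|>t$, and $|b_\varepsilon(x)|\leq|G_\varepsilon(x)|$. So (\ref{eq: G weak}) gives $\E|b_\varepsilon(x)|^{4/3}\leq4t^{-2/3}$. Since $\E(\sum_ih_i\varepsilon_i)^4\leq3$, H\"older's inequality yields
$$\|\beta_h\|_\infty\leq3^{1/4}4^{3/4}t^{-1/2}\leq4t^{-1/2}.$$

Now let $\|x\|\geq\|y\|>0$. Raising the truncation level from $t\|y\|$ to $t\|x\|$ changes the truncation of $G_\varepsilon(y)$ by at most $t\|x-y\|$. It does not change it at all unless $t<|G_\varepsilon(y)|/\|y\|$. At a fixed level, the difference between a real number and its truncation is a $1$-Lipschitz function of that number. Therefore
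$$|b_\varepsilon(x)-b_\varepsilon(y)|\leq|G_\varepsilon(x-y)|+\|x-y\|\,\frac{|G_\varepsilon(y)|}{\|y\|}.$$
By (\ref{eq: G weak}) and the Cauchy-Schwarz inequality, $\Lip(\beta_h)\leq4$.

Put $z_i'=P(\E[\varepsilon_ib_\varepsilon])$. Then $\sum_ih_iz_i'=P\beta_h$, and (\ref{eq: P}) gives
$$w(z')\leq4L\big(\eta^{-1}t^{-1/2}+\eta\big)\leq\tfrac18+\tfrac18.$$
Hence $z'$ has a lifting $F'$ with $\max_\varepsilon\|F'_\varepsilon\|\leq K_n/4$.

\smallskip
\emph{Step 4: conclusion.} The function $\varepsilon\mapsto Pa_\varepsilon+F'_\varepsilon$ is a lifting of $z$, because
$$\E[\varepsilon_i(Pa_\varepsilon+F'_\varepsilon)]=P\big(\E[\varepsilon_i(a_\varepsilon+b_\varepsilon)]\big)=Pz_i=z_i.$$
Since $z$ was arbitrary, (\ref{eq: main part}) gives $K_n\leq2Lt/\eta+K_n/2$. Thus
$$(12L\eta)^{-4}=M\leq K_n\leq\frac{4Lt}{\eta}=2^{12}L^3\eta^{-3},$$
which contradicts the choice of $\eta$.
\end{proof}

Inequality (\ref{eq: Rad}) is the known characterization of the spaces of cotype $2$ that satisfy Grothendieck's Theorem (see \cite[Chapter 6]{Pisier}). We include the short proof of the implication that we need.

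\begin{corollary}[A Grothendieck Theorem]\label{coro: GT} Suppose that $X$ has the square root property, as is the case when $\Pol{k}{X}$ is complemented in $\Lip_0(B_X)$ for some $k\geq2$. Then $X$ has cotype $2$, and every bounded operator from $X$ to $\ell_2$ is absolutely $1$-summing.
\end{corollary}

\begin{proof}
Apply (\ref{eq: Rad}) with $z_i=h_i\varphi_i$, where $\|h\|_2\leq1$ and $\varphi_i\in S_{X^*}$ norms $x_i$. This gives
\begin{equation}\label{eq: cotype}
\Big(\sum_i\|x_i\|^2\Big)^{1/2}\leq K\,\E\Big\|\sum_i\varepsilon_ix_i\Big\|,
\end{equation}
so $X$ has cotype $2$.

Let $T:X\to\ell_2^n$ and $v:\ell_\infty^m\to X$ have norm at most one, and put $y_j=ve_j$. It suffices to bound $\sum_j\|Ty_j\|$ by a constant that depends only on $X$. Maurey's Theorem \cite[Theorem 11.14]{DJT} says that the $2$-summing norm of $v$ is at most a constant $C$ that depends only on the cotype $2$ constant of $X$. By Pietsch's Domination Theorem there are weights $\mu_j\geq0$, with sum one, such that $\|v\xi\|^2\leq C^2\sum_j\mu_j\xi_j^2$.

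Choose unit vectors $h_j\in\ell_2^n$ with $\langle Ty_j,h_j\rangle=\|Ty_j\|$. Put $x_i=\sum_jh_j(i)y_j$ and $z_i=T^*e_i$. Then $w(z)\leq1$, and
$$\sum_j\|Ty_j\|=\sum_iz_i(x_i)\leq K\,\E\Big\|\sum_j\langle\varepsilon,h_j\rangle y_j\Big\|\leq KC\Big(\sum_j\mu_j\,\E\langle\varepsilon,h_j\rangle^2\Big)^{1/2}=KC.\qedhere$$
\end{proof}

We can now solve the problem for lattices. The last step follows the argument of Lindenstrauss and Pe\l czy\'nski for unconditional bases \cite{LP}.

\begin{theorem}\label{thm: lattices} The following conditions on a Banach lattice $X$ are equivalent:
\begin{enumerate}
\item[i)] $\Pol{k}{X}$ is complemented in $\Lip_0(B_X)$ for some $k\geq2$.
\item[ii)] $\Pol{k}{X}$ is complemented in $\Lip_0(B_X)$ for every $k\geq2$.
\item[iii)] $\mathcal L(\Sigma_{X,X})$ is complemented in $\Lip_0(\Sigma_{X,X})$.
\item[iv)] $X$ has the square root property.
\item[v)] $X$ is lattice isomorphic to $L_1(\mu)$ for some measure $\mu$.
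\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop: L1}, $v)$ implies $ii)$ and $iii)$. Clearly $ii)$ implies $i)$. By Corollary \ref{coro: root}, each of $i)$ and $iii)$ implies $iv)$.

Assume $iv)$. Then $X$ has cotype $2$ and does not contain $c_0$. Hence it is $\sigma$-complete, and for each $y\in X$ there is a projection $P_y$ onto the band generated by $y$ \cite[Section 1.a]{LT}. Let $x_1,\ldots,x_n$ be pairwise disjoint. Choose $\varphi_i\in S_{X^*}$ norming $x_i$, and put $z_i=\varphi_i\circ P_{x_i}$. By (\ref{eq: cotype}), for $x\in B_X$,
$$\Big(\sum_iz_i(x)^2\Big)^{1/2}\leq\Big(\sum_i\|P_{x_i}x\|^2\Big)^{1/2}\leq K\,\E\Big\|\sum_i\varepsilon_iP_{x_i}x\Big\|\leq K.$$
So (\ref{eq: Rad}) gives
\begin{equation}\label{eq: lower}
\sum_i\|x_i\|\leq K^2\Big\|\sum_ix_i\Big\|.
\end{equation}

Define $\|x\|'=\sup\sum_i\|P_{y_i}x\|$, where the supremum runs over all finite families of pairwise disjoint vectors $y_i$. This is a lattice norm, and $\|x\|\leq\|x\|'\leq K^2\|x\|$ by (\ref{eq: lower}). Let $x$ and $x'$ be disjoint. A family used for $x$ may be moved into the band of $x$ by replacing $y_i$ with $|y_i|\wedge|x|$, and likewise for $x'$. Joining the two families shows that $\|x+x'\|'=\|x\|'+\|x'\|'$. Kakutani's Theorem \cite[Theorem 1.b.2]{LT} now gives $v)$.
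\end{proof}

\begin{corollary}[A Lindenstrauss-Pe\l czy\'nski Theorem]\label{coro: LP} Let $k\geq2$ and let $X$ have a normalized unconditional basis. Then $\Pol{k}{X}$ is complemented in $\Lip_0(B_X)$ if and only if the basis is equivalent to the unit vector basis of $\ell_1$.
\end{corollary}

\begin{proof}
The square root property is stable under equivalent renormings. Indeed, such a renorming changes $\|a\|_\infty$, $\Lip(a)$ and $\|Pa\|$ by bounded factors. So we may assume that the basis is $1$-unconditional and use (\ref{eq: lower}). The converse follows from Proposition \ref{prop: L1}.
\end{proof}

\begin{corollary}\label{coro: multi} Let $X_1,\ldots,X_k$ be Banach lattices. The $\Sigma$-operators are complemented in $\Lip_0(\Sigma_{X_1,\ldots,X_k})$ if and only if at most one of the $X_j$ fails to be isomorphic to an $L_1(\mu)$ space.
\end{corollary}

\begin{proof}
Necessity follows from Corollary \ref{coro: root} and Theorem \ref{thm: lattices}. For sufficiency, place the exceptional space last and apply Proposition \ref{prop: L1}.
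\end{proof}

\begin{example} For $k\geq2$, the space $\Pol{k}{X}$ is not complemented in $\Lip_0(B_X)$ when $X$ is $c_0$, $\ell_\infty$, an infinite dimensional $C(K)$ space, Tsirelson's space or the Orlicz space $L\log L$. By Corollary \ref{coro: GT}, the same holds for every space that contains $c_0$, such as the disc algebra.
\end{example}

\section{The Dunford-Pettis property.}\label{sec: DP}

A Banach space $Z$ has the Dunford-Pettis property if $\zeta_n(z_n)\to0$ whenever $(z_n)$ is weakly null in $Z$ and $(\zeta_n)$ is weakly null in $Z^*$. This property passes from $X^*$ to $X$, and no infinite dimensional reflexive space has it. In Section \ref{sec: GT} we applied the projection (\ref{eq: P}) to truncations of functionals. Here we apply it to their maxima.

\begin{theorem}\label{thm: DP} If $X$ has the square root property, then $X^*$ has the Dunford-Pettis property.
\end{theorem}

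\begin{proof}
Otherwise there are $c>0$ and weakly null sequences $(z_n)\subset B_{X^*}$ and $(\zeta_n)\subset B_{X^{**}}$ with $\zeta_n(z_n)\geq c$. Choose $P$ as in (\ref{eq: P}), with $L\eta\leq c/16$. Embed $\Hh(X)$ diagonally in $\ell_\infty(B_X)\oplus\Hh(X)$. By the Hahn-Banach Theorem we can write $\zeta_n\circ P=m_n+e_n$, where
$$m_n\in\ell_\infty(B_X)^*,\qquad\|m_n\|\leq L/\eta,\qquad|e_n(a)|\leq L\eta\Lip(a)\quad\mbox{for } a\in\Hh(X).$$

The space $\ell_\infty(B_X)$ is a $C(K)$ space, and $(z_n)$ is weakly null in it. By dominated convergence, so is $(|z_n|)$. Let $\theta_j=2^{-j}c/16$. We claim that, after passing to a subsequence,
\begin{equation}\label{eq: disjoint}
|m_i|(|z_j|)<\theta_j\qquad\mbox{whenever } i\neq j.
\end{equation}
To see this, let $\mu$ be the weak$^*$ limit of $(|m_n|)$ along a free ultrafilter. Suppose that $n_1,\ldots,n_{j-1}$ have been chosen, with $\mu(|z_{n_i}|)<\theta_i$. All large $n$ satisfy $\mu(|z_n|)<\theta_j$ and $|m_{n_i}|(|z_n|)<\theta_j$ for $i<j$. The set of $n$ such that $|m_n|(|z_{n_i}|)<\theta_i$ for $i<j$ belongs to the ultrafilter. So we can choose $n_j>n_{j-1}$ with all these properties, and the claim follows.

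Given $N$, consider
$$a=\max_{j\leq N}z_j^+-\max_{j\leq N}z_j^-.$$
This function belongs to $\Hh(X)$, with $\|a\|_\infty\leq1$ and $\Lip(a)\leq2$. For $i\leq N$ we have $|a-z_i|\leq\sum_{j\leq N,\,j\neq i}|z_j|$. Hence (\ref{eq: disjoint}) gives
$$\zeta_i(Pa)=\zeta_i(z_i)+m_i(a-z_i)+e_i(a-z_i)\geq c-\frac c{16}-\frac{3c}{16}=\frac{3c}4.$$
The bound $\|Pa\|\leq L(\eta^{-1}+2\eta)$ does not depend on $N$. So the convex combinations of the $\zeta_i$ are bounded away from zero, which is impossible for a weakly null sequence.
\end{proof}

From Corollary \ref{coro: root} and Theorem \ref{thm: DP} we obtain:

\begin{corollary}\label{coro: reflexive} Let $k\geq2$ and let $X$ be reflexive. Then $\Pol{k}{X}$ is complemented in $\Lip_0(B_X)$ if and only if $X$ is finite dimensional.
\end{corollary}

\section{Hilbert spaces.}\label{sec: Hilbert}

H\'ajek and Russo proved that $\rho_2(\ell_2^n)$ grows at least like $n^{1/5}$ \cite{HR}. We determine the exact order in every degree. The required non-linear representation of the identity comes from the classical Riesz products.

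\begin{lemma}\label{lem: Riesz} There are $a_\varepsilon\in\Hh(\ell_2^n)$, $\varepsilon\in\Omega_n$, with $\|a_\varepsilon\|_\infty\leq2$ and $\Lip(a_\varepsilon)\leq5\sqrt n$, such that $\E[a_\varepsilon(x)\,\varepsilon]=x$ for every $x\in\ell_2^n$.
\end{lemma}

\begin{proof}
Let $g_\varepsilon(y)=\operatorname{Im}\prod_j(1+\mathrm i\,\varepsilon_jy_j)$. This function is odd, and $\E[\varepsilon_jg_\varepsilon(y)]=y_j$. On the unit ball, $g_\varepsilon$ and its partial derivatives are bounded by $e^{1/2}$, so its Lipschitz constant there is at most $e^{1/2}\sqrt n$. Restrict $g_\varepsilon$ to the sphere and extend it as in (\ref{eq: homogenization}).
\end{proof}

\begin{theorem}\label{thm: Euclid} For all $n\geq1$ and $k\geq2$,
$$\frac{n^{(k-1)/2}}{5\cdot2^{k-1}k^k}\leq\rho_k(\ell_2^n)\leq\sqrt{2k-1}\;n^{(k-1)/2}.$$
\end{theorem}

\begin{proof}
Let $Q$ be a bounded projection onto $\Pol{k}{\ell_2^n}$. Define a $k$-linear form on $\ell_2^n\otimes\Hh(\ell_2^n)$ by
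$$\Phi(x_1\otimes a_1,\ldots,x_k\otimes a_k)=\check p(x_1,\ldots,x_k),\qquad\mbox{where } p=Q(a_1\cdots a_k).$$
We evaluate it with the identity $I$ in every variable. First write $I=\sum_ie_i\otimes e_i^*$. A monomial $x^\alpha$ of degree $k$ arises from $k!/\alpha!$ choices of the indices, and each choice contributes $\alpha!/k!$. So
$$\Phi(I,\ldots,I)=\binom{n+k-1}{k}\geq\frac{n^k}{k!}.$$
Now write $I=\E[\varepsilon\otimes a_\varepsilon]$, as in Lemma \ref{lem: Riesz}. A product of $k$ of the functions $a_\varepsilon$ has Lipschitz constant at most $5k2^{k-1}\sqrt n$ on the ball, and $\|\varepsilon\|_2=\sqrt n$. By (\ref{eq: polarization}),
$$\Phi(I,\ldots,I)\leq\frac{k^k}{k!}\,5\cdot2^{k-1}\|Q\|\,n^{(k+1)/2}.$$
This proves the lower estimate.

For the upper estimate, use normalized measures on the ball $B$ and the sphere $S$. Given $f\in\Lip_0(B)$, let $p=Qf$ be the element of $\Pol{k}{\ell_2^n}$ that minimizes $\int_B\|\nabla f-\nabla p\|_2^2$. Then $Q$ is a linear projection, and $\int_B\|\nabla p\|_2^2\leq\Lip(f)^2$.

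For a unit vector $v$, the derivative $q=\partial_vp$ belongs to $\Pol{k-1}{\ell_2^n}$. This space is rotation invariant and has dimension $d\leq n^{k-1}$. The sum of the squares of an orthonormal basis of it in $L_2(S)$ is therefore constantly equal to $d$ on $S$. It follows that
$$\sup_Bq^2\leq d\int_Sq^2=d\,\frac{n+2k-2}{n}\int_Bq^2\leq(2k-1)\,n^{k-1}\Lip(f)^2.\qedhere$$
\end{proof}

When one of two factors is a Hilbert space, no assumption on the other one is needed.

\begin{corollary}\label{coro: Hilbert factor} For every Banach space $X$,
$$\tfrac1{50}\,\lambda(X^*)\leq\sigma(X,\ell_2)\leq\lambda(X^*).$$
Thus $\mathcal L(\Sigma_{X,\ell_2})$ is complemented in $\Lip_0(\Sigma_{X,\ell_2})$ if and only if $X$ is an $\mathcal L_1$ space.
\end{corollary}

\begin{proof}
Let $u$ be the orthogonal projection of $\ell_2$ onto $\ell_2^n$. Then $\tr u=n$, and Lemma \ref{lem: Riesz} gives $|u|_\delta\leq\sqrt n\,(2+5\delta\sqrt n)$. Letting $n\to\infty$ in Lemma \ref{lem: trace}, we get $\kappa_\delta(\ell_2)\geq1/(5\delta)$. By Theorem \ref{thm: product}, $\kappa_\delta(X)\leq50\,\sigma(X,\ell_2)$ for every $\delta$. Now apply Theorem \ref{thm: all degrees} and Proposition \ref{prop: L1}.
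\end{proof}

\section{Relation with earlier work}\label{sec: comparison}

\subsection{Relation with the theorem of H\'ajek and Russo} An infinite dimensional space with non-trivial type contains uniformly complemented copies of the spaces $\ell_2^n$, and so it does not satisfy Grothendieck's Theorem. Corollary \ref{coro: GT} therefore contains the main result of \cite{HR}. Our proof uses no Euclidean subspace of $X$, and this is why it applies to $C(K)$ spaces.

\subsection{Relation with classical arguments} The proof of Theorem \ref{thm: Rad} truncates a function and bounds the remainder in terms of the unknown best constant. This scheme comes from a standard proof of Grothendieck's inequality \cite[Chapter 1]{DJT}. Signed combinations of the operators $T_r$ that isolate the terms of degree one go back to M\'ela \cite{Mela} and to Pisier's work on $K$-convexity. What is new here is the use of the projection (\ref{eq: P}) to return from truncated functionals to linear ones. The selection in (\ref{eq: disjoint}) is a usual gliding hump argument. Playing the uniform norm against the Lipschitz norm is a recurring method in Kalton's study of H\"older spaces \cite{Kalton}.

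\subsection{The remaining case} Suppose that $\Pol{2}{X}$ is complemented in $\Lip_0(B_X)$. We have shown that $X$ has cotype $2$, that it satisfies Grothendieck's Theorem and that $X^*$ has the Dunford-Pettis property. Outside the class of lattices, these three properties do not characterize the $\mathcal L_1$ spaces: by results of Bourgain \cite{Bourgain}, $L_1/H^1$ has all of them. Theorems \ref{thm: all degrees} and \ref{thm: lattices} and Corollary \ref{coro: Hilbert factor} suggest a positive answer to the following question, but we have not proved it.

\begin{question}\label{question} If $\Pol{2}{X}$ is complemented in $\Lip_0(B_X)$, must $X$ be an $\mathcal L_1$ space?
\end{question}

\end{document}
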